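\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lk}{\mathrm{lk}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}

\title{A negative answer to a question of Codenotti and Venturello on subdividing balanced polytopes into cross-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Codenotti and Venturello asked whether every balanced simplicial $d$-polytope can be subdivided into convex cross-polytopes without subdividing its boundary, and proved that this is possible for $d=3$. We show that the answer is negative for every $d\geq 6$. Our examples remain counterexamples if the boundary may be subdivided, and also if one keeps the boundary but replaces convex cells by topological cells meeting face to face.
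\end{abstract}

\section{Introduction}

A simplicial $d$-polytope is \emph{balanced} if its graph has a proper colouring with $d$ colours. This notion goes back to Stanley \cite{St79}. The basic example is $\Diamond_d=\mathrm{conv}(\pm e_1,\dots,\pm e_d)$, and by a \emph{cross-polytope} we mean any convex polytope which is combinatorially equivalent to some $\Diamond_d$. In the theory of balanced complexes, the cross-polytope often takes the place of the simplex (see, e.g., \cite{IKN,KN}). Since every polytope can be triangulated, it is natural to ask whether every balanced polytope can be cut into cross-polytopes.

A \emph{cross-polytopal subdivision} of a $d$-polytope $P$ is a finite polytopal complex with union $P$ whose maximal cells are $d$-dimensional cross-polytopes. If $P$ is simplicial, the subdivision is \emph{proper} when it leaves the boundary complex of $P$ unchanged. Codenotti and Venturello \cite{CV} observed that only balanced polytopes can have a proper cross-polytopal subdivision, and asked about the converse.

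\begin{question}[Codenotti--Venturello \cite{CV}]\label{q:main}
Does every balanced $d$-polytope have a proper cross-polytopal subdivision?
\end{question}

There are two reasons to expect a positive answer. Firstly, a construction of Izmestiev, Klee and Novik \cite{IKN} fills the boundary of any balanced polytope by a regular CW complex with cross-polytopal cells, although these cells may meet in more than a single face. Secondly, the answer is positive in dimension three.

\begin{theorem}[Codenotti--Venturello \cite{CV}]\label{thm:CV}
Every balanced $3$-polytope has a proper cross-polytopal subdivision. Moreover, the tetrahedron has a (non-proper) cross-polytopal subdivision.
\end{theorem}

They left the question open for all $d\geq 4$. We answer it in the negative.

\begin{theorem}\label{thm:main}
For every $d\geq 6$, there is a balanced $d$-polytope which has no cross-polytopal subdivision, proper or not.
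\end{theorem}

The closest earlier result is a theorem of Perles and Shephard \cite{PS}: for $d\geq 6$, there is no $(d+1)$-polytope all of whose facets are cross-polytopes. Schulte \cite{Sch} and Kalai \cite{Kal} proved related results on tilings of Euclidean space. These theorems concern complexes without boundary. Polytopes with a proper cross-polytopal subdivision exist in every dimension (glue suitable projective images of $\Diamond_d$ along facets), so in our setting the answer depends on the boundary. Our examples have the following boundary complex.

\begin{definition}
For $d\geq 6$, let $\Sigma_d$ be the join of three cycles of length six and $d-6$ complexes each consisting of two isolated vertices.
\end{definition}

The complex $\Sigma_d$ is the boundary of the free sum of three hexagons and $d-6$ segments. It is balanced, since we may use two colours on each hexagon and one colour on each segment.

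Our argument also applies to non-convex cells. Recall that a regular CW complex is \emph{strongly regular} if the intersection of any two closed cells is empty or a closed cell. By a \emph{strongly regular cross-polytopal $d$-ball} we mean a finite strongly regular CW complex which is homeomorphic to the $d$-ball and in which the boundary complex of each $d$-cell is isomorphic to $\partial\Diamond_d$. Every cross-polytopal subdivision of a $d$-polytope is an example. Theorem \ref{thm:main} is contained in the first part of the next result.

\begin{theorem}\label{thm:examples}
Let $d\geq 6$.
\begin{enumerate}
\item[(a)] No polytope with boundary complex $\Sigma_d$ has a cross-polytopal subdivision.
\item[(b)] No strongly regular cross-polytopal $d$-ball has boundary complex $\Sigma_d$.
\item[(c)] The $d$-simplex has no cross-polytopal subdivision.
\end{enumerate}
\end{theorem}

Thus, both parts of Theorem \ref{thm:CV} fail in every dimension $d\geq 6$. In larger dimensions, the same method shows that the spheres which can be filled are very special. Recall that a simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a face.

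\begin{theorem}\label{thm:special}
Let $\cX$ be a strongly regular cross-polytopal $d$-ball with $m$ cells of dimension $d$. Then $h_i(\partial\cX)=m\binom{d}{i}$ for all $6\leq i\leq d-6$. Moreover, if $d\geq 8$ and $m\geq 2$, then $\partial \cX$ is not flag.
\end{theorem}

In particular, for $d\geq 8$, cross-polytopes are the only flag $d$-polytopes with a proper cross-polytopal subdivision.

\subsection{Overview of the proof}

By passing to vertex figures or links, Theorem \ref{thm:examples} reduces to the case $d=6$. Suppose that we have a subdivision with $m$ cells, and call its $4$-dimensional faces ridges. Each cell has $192$ ridges and each interior ridge lies in at least three cells, so there are at most $64m$ interior ridges. On the other hand, if we cone over every cell, then the Dehn--Sommerville relations and the nonnegativity of $h$-vectors show that there are at least $66m$ interior ridges, up to a correction which depends only on the boundary. Without the correction, this is a combinatorial form of the angle-sum argument of Perles and Shephard \cite{PS}. Bounding face numbers in this way through the $h$-vector is an idea of Nikulin \cite{Nik}, which was extended to polytopes that are simple in edges by Khovanskii \cite{Kho}.

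Keeping track of the correction, we find that the two estimates are compatible only if many boundary ridges lie in just one cell. We then show that for $\Sigma_6$ there are too few such ridges, however finely the boundary is subdivided. The main point is that every $3$-face of $\Sigma_6$ formed by edges of two hexagons is surrounded by six facets, while a $3$-face of $\Diamond_6$ is surrounded by only four. A cell can therefore follow the boundary less than two thirds of the way around such a face.

\section{The proofs of Theorems \ref{thm:examples} and \ref{thm:special}}

\textbf{Notation and terminology.} Faces of simplicial complexes are identified with their vertex sets, and $\lk_\Delta(F)$ denotes the link of $F$ in $\Delta$. Homology is reduced and has rational coefficients. For a family $\cF$ of sets of size at most $r$, we write
$$h^{(r)}(\cF;t)=\sum_{F\in\cF}t^{|F|}(1-t)^{r-|F|}.$$
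If $\Gamma$ is a simplicial complex of dimension $r-1$, then $h_0(\Gamma),\dots,h_r(\Gamma)$ are the coefficients of $h^{(r)}(\Gamma;t)$. Note that if $h^{(r)}(\cF;t)=\sum_i c_it^i$, then $\sum_{F\in \cF}t^{|F|}=\sum_i c_it^i(1+t)^{r-i}$. Hence,
\begin{equation}\label{eqn:top}
|\{F\in\cF:|F|=r\}|=\sum_{i=0}^r c_i \qquad\text{and}\qquad |\{F\in\cF:|F|=r-1\}|=\sum_{i=0}^r (r-i)c_i.
\end{equation}

\subsection{Preliminaries}

Let $\Delta$ be a simplicial complex of dimension $d$. A face $F$ is \emph{interior} if $\lk_\Delta(F)$ has the homology of a sphere of dimension $d-|F|$. We say that $\Delta$ is a \emph{homology $d$-sphere} if all its faces, including the empty one, are interior. We say that it is a \emph{homology $d$-ball} if the faces which are not interior have acyclic links and form a homology $(d-1)$-sphere $\partial\Delta$. For a homology sphere, $\partial\Delta$ is taken to have no faces at all, and we set $h_i(\partial\Delta)=0$. In both cases, $\Delta^\circ=\Delta\setminus\partial\Delta$ is the set of interior faces.

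We use the following standard facts (see \cite{Mun,StBook}). Every triangulation of a ball or sphere is a homology ball or sphere, and $\partial\Delta$ then triangulates the topological boundary. In a homology ball or sphere, the link of an interior face is a homology sphere, and the link of a face $F\in\partial\Delta$ is a homology ball with boundary $\lk_{\partial\Delta}(F)$. Any two facets are connected by a sequence of facets in which consecutive members share $d$ vertices.

A pure simplicial complex is \emph{Cohen--Macaulay} if the link of each face has no homology below its dimension. In particular, homology balls and spheres are Cohen--Macaulay. By Reisner's theorem \cite{Rei}, this agrees with the algebraic definition over $\mathbb{Q}$.

\begin{lemma}[Stanley \cite{StMono,StBook}]\label{lem:stanley}
If $\Gamma'\subset\Gamma$ are Cohen--Macaulay complexes of the same dimension, then $0\leq h_i(\Gamma')\leq h_i(\Gamma)$ for all $i$.
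\end{lemma}

We also need the Dehn--Sommerville relations in the form due to Macdonald \cite{Mac}. For completeness, we include the short proof.

\begin{lemma}\label{lem:DS}
If $\Delta$ is a homology $d$-ball or $d$-sphere, then $h^{(d+1)}(\Delta^\circ;t)=t^{d+1}h^{(d+1)}(\Delta;1/t)$.
\end{lemma}

\begin{proof}
Let $F\in\Delta$. Computing the reduced Euler characteristic of its link, we see that $\sum_{G\supset F}(-1)^{d+1-|G|}$ is $1$ if $F$ is interior and $0$ otherwise. Therefore,
$$h^{(d+1)}(\Delta^\circ;t)=\sum_{G\in\Delta}(t-1)^{d+1-|G|}\sum_{F\subset G}t^{|F|}(1-t)^{|G|-|F|}=\sum_{G\in\Delta}(t-1)^{d+1-|G|},$$
and the last expression equals $t^{d+1}h^{(d+1)}(\Delta;1/t)$.
\end{proof}

In particular, $h_i(\Gamma)=h_{d-i}(\Gamma)$ for every homology $(d-1)$-sphere $\Gamma$.

\subsection{The key definitions and deducing the main results}

It will be convenient to replace each cell by the cone over its boundary. The next definition records the properties of the resulting triangulation that we use.

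\begin{definition}\label{def:coned}
Let $d\geq 2$. A \emph{coned $d$-complex} is a homology $d$-ball or $d$-sphere $\Delta$ with a distinguished set of vertices, called \emph{centres}, such that
\begin{itemize}
\item every facet of $\Delta$ contains exactly one centre, and
\item the link of every centre is isomorphic to $\partial\Diamond_d$.
\end{itemize}
The links of the centres are the \emph{cells} of $\Delta$. The \emph{skeleton} of $\Delta$ is the union of the cells, that is, the subcomplex of faces containing no centre. Faces of the skeleton with $d$ vertices are \emph{walls}, and those with $d-1$ vertices are \emph{ridges}. We call $\Delta$ \emph{thick} if every interior ridge lies in at least three cells.
\end{definition}

Centres are interior vertices, so $\partial\Delta$ is contained in the skeleton. Each boundary wall lies in exactly one cell, and each boundary ridge lies in exactly two boundary walls.

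\begin{lemma}\label{lem:coning}
Let $d\geq 2$ and let $\cX$ be a strongly regular cross-polytopal $d$-ball. Replacing each $d$-cell of $\cX$ by the cone over its boundary gives a thick coned $d$-complex with boundary $\partial\cX$.
\end{lemma}

\begin{proof}
Every cell of dimension less than $d$ lies in the boundary of a $d$-cell, so it is a simplex. If two such cells have the same vertices, then their intersection is a face of each which contains all the vertices, so they are equal. Hence these cells form a simplicial complex, and coning gives a triangulation $\Delta$ of the ball. With the new vertices as centres, $\Delta$ is a coned $d$-complex.

The link of an interior ridge $R$ is a cycle in which every second vertex is a centre. If this cycle had length four, then two distinct $d$-cells of $\cX$ would share two distinct $(d-1)$-cells. Their intersection would then not be a closed cell. Thus the cycle has length at least six, and $R$ lies in at least three cells.
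\end{proof}

\begin{lemma}\label{lem:links}
Let $F$ be a face of the skeleton of a thick coned $d$-complex $\Delta$, where $|F|\leq d-2$. Then $\lk_\Delta(F)$, with the centres that it contains, is a thick coned $(d-|F|)$-complex.
\end{lemma}

\begin{proof}
The link of $F$ in any cell containing it is isomorphic to $\partial\Diamond_{d-|F|}$, and these links are the cells of $\lk_\Delta(F)$. If $R$ is an interior ridge of $\lk_\Delta(F)$, then $R\cup F$ is an interior ridge of $\Delta$, and the two lie in the same number of cells.
\end{proof}

Let us call a boundary ridge \emph{exposed} if it lies in only one cell. For a coned $6$-complex $\Delta$, let $m(\Delta)$ be the number of cells, let $w(\Delta)$ be the number of boundary walls, let $b(\Delta)$ be the number of exposed ridges and let
$$s(\Delta)=6h_0(\partial\Delta)+4h_1(\partial\Delta)+2h_2(\partial\Delta).$$
The next two lemmas are proved in Subsection \ref{sec:interior}. The first is similar to the face counts for cross-polytopal complexes in Klee and Novik \cite{KN}.

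\begin{lemma}\label{lem:identity}
Let $\Delta$ be a coned $d$-complex with $m$ cells and skeleton $K$. Define $a_0,\dots,a_d$ by $\sum_i a_it^i=h^{(d)}(K\setminus\partial\Delta;t)$. Then, for all $0\leq i\leq d$, we have $a_i\geq 0$ and
$$a_i+a_{d-i}+h_i(\partial\Delta)=m\binom{d}{i}.$$
\end{lemma}

\begin{lemma}\label{lem:many}
Every thick coned $6$-complex $\Delta$ satisfies
$$b(\Delta)\geq 6m(\Delta)+\tfrac{3}{2}\big(w(\Delta)+s(\Delta)\big).$$
In particular, $\Delta$ is not a homology sphere.
\end{lemma}

Our upper bound on $b(\Delta)$ uses only one consequence of convexity, which we isolate in the following definition.

\begin{definition}
Let $P$ be a simplicial $6$-polytope. A \emph{filling} of $P$ is a thick coned $6$-complex $\Delta$ such that
\begin{itemize}
\item $\partial\Delta$ is a geometric simplicial complex which subdivides the boundary complex of $P$ (possibly trivially), and
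\item no cell has two boundary walls which lie in the same facet of $P$.
\end{itemize}
\end{definition}

The next lemma is proved in Subsection \ref{sec:boundary}.

\begin{lemma}\label{lem:few}
Let $P$ be a $6$-simplex or a polytope with boundary complex $\Sigma_6$. Then every filling $\Delta$ of $P$ satisfies
$$b(\Delta)\leq \tfrac{3}{2}\big(w(\Delta)+s(\Delta)\big).$$
\end{lemma}

Since $m(\Delta)\geq 1$, Lemmas \ref{lem:many} and \ref{lem:few} together show that these polytopes have no filling. We can now deduce our theorems.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
We prove (a) and (c) together, by induction on $d$. Let $P$ be one of the polytopes in question, and suppose that $\cX$ is a cross-polytopal subdivision of $P$.

If $d=6$, apply Lemma \ref{lem:coning} to $\cX$. A convex cell has at most one facet in any given hyperplane, so the result is a filling of $P$. This is a contradiction.

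Now let $d\geq 7$. In case (a), let $v$ be a vertex of one of the two-point factors of $\Sigma_d$, and in case (c) let $v$ be any vertex of $P$. Choose a hyperplane $H$ which strictly separates $v$ from all other vertices of $\cX$. The polytope $P\cap H$ has boundary complex $\Sigma_{d-1}$ in case (a), and is a simplex in case (c). The $d$-cells of $\cX$ which meet $H$ are those containing $v$, and each meets $H$ in its vertex figure at $v$, which is a $(d-1)$-dimensional cross-polytope. These sections form a cross-polytopal subdivision of $P\cap H$, contradicting the induction hypothesis.

For (b), suppose that such a ball exists. By Lemma \ref{lem:coning}, there is a thick coned $d$-complex $\Delta$ with $\partial\Delta=\Sigma_d$. Let $F$ consist of one vertex from each of the $d-6$ two-point factors. By Lemma \ref{lem:links}, $\lk_\Delta(F)$ is a thick coned $6$-complex, and its boundary is $\lk_{\Sigma_d}(F)=\Sigma_6$. Identify this with the boundary complex of a polytope $P$. Each facet of $P$ is then a single wall, so $\lk_\Delta(F)$ is a filling of $P$. This is again a contradiction.
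\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Both statements are vacuous unless $d\geq 8$. Let $\Delta$ be the complex given by Lemma \ref{lem:coning} and let $K$ be its skeleton. We claim that every interior face of $K$ has at least $d-5$ vertices. Otherwise, we could extend an interior face to a face $F\in K$ with exactly $d-6$ vertices, which is again interior. By Lemma \ref{lem:links}, $\lk_\Delta(F)$ would be a thick coned $6$-complex which is a homology sphere, contradicting Lemma \ref{lem:many}.

It follows that $h^{(d)}(K\setminus\partial\Delta;t)$ is divisible by $t^{d-5}$. In the notation of Lemma \ref{lem:identity}, we therefore have $a_i=a_{d-i}=0$ whenever $6\leq i\leq d-6$. The first statement now follows from that lemma.

If $m\geq 2$, then some two facets of $\Delta$ with different centres share $d$ vertices, and these vertices form an interior wall. Hence we may choose an inclusion-minimal interior face $F$ of $K$. All proper subsets of $F$ belong to $\partial\cX$, and $|F|\geq d-5\geq 3$. So the vertices of $F$ are pairwise adjacent in $\partial\cX$ but do not form a face of it.
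\end{proof}

\subsection{Interior ridges: the proofs of Lemmas \ref{lem:identity} and \ref{lem:many}}\label{sec:interior}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
We first show that $K$ is Cohen--Macaulay. It is pure of dimension $d-1$. Let $F\in K$ and put $j=d-|F|$. The complex $\lk_\Delta(F)$ is obtained from $\lk_K(F)$ by attaching, for each cell $Q$ containing $F$, a cone over the $(j-1)$-sphere $\lk_Q(F)$. Hence the relative homology of the pair $(\lk_\Delta(F),\lk_K(F))$ vanishes outside degree $j$. Since $\lk_\Delta(F)$ has no homology below degree $j$, the long exact sequence of the pair shows that $\lk_K(F)$ has no homology below degree $j-1$, as required.

We have $a_i=h_i(K)-h_i(\partial\Delta)$. Either $\partial\Delta$ has no faces, or it is a Cohen--Macaulay subcomplex of $K$ of the same dimension. In both cases, Lemma \ref{lem:stanley} gives $a_i\geq 0$.

Write $a(t)=\sum_i a_it^i$ and $h(t)=\sum_i h_i(\partial\Delta)t^i$. The faces containing a given centre are all interior, and their contribution to $h^{(d+1)}(\Delta;t)$ is
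$$\sum_{j=0}^d 2^j\binom{d}{j}t^{j+1}(1-t)^{d-j}=t(1+t)^d.$$
Therefore,
\begin{align*}
h^{(d+1)}(\Delta^\circ;t)&=(1-t)a(t)+mt(1+t)^d,\\
h^{(d+1)}(\Delta;t)&=(1-t)\big(a(t)+h(t)\big)+mt(1+t)^d.
\end{align*}
Substituting these into Lemma \ref{lem:DS}, we get
$$(1-t)a(t)+mt(1+t)^d=(t-1)t^d\big(a(1/t)+h(1/t)\big)+m(1+t)^d.$$
Since $t^dh(1/t)=h(t)$, rearranging and dividing by $1-t$ gives
$$a(t)+t^da(1/t)+h(t)=m(1+t)^d.$$
The lemma follows by comparing coefficients.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:many}]
We omit $\Delta$ from the notation and write $h_i=h_i(\partial\Delta)$. Let $I$ be the number of interior ridges. By (\ref{eqn:top}), we have $I=\sum_i(6-i)a_i$. Hence, by Lemma \ref{lem:identity},
$$2I=\sum_{i=0}^6\big((6-i)a_i+ia_{6-i}\big)\geq\sum_{i=0}^6\min(i,6-i)\left(m\binom{6}{i}-h_i\right).$$
Here $\sum_i\min(i,6-i)\binom{6}{i}=132$. Moreover, $\sum_ih_i=w$ and $h_i=h_{6-i}$, so
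$$\sum_{i=0}^6\min(i,6-i)h_i=3w-\sum_{i=0}^6|3-i|h_i=3w-s.$$
We conclude that
\begin{equation}\label{eqn:interior}
2I\geq 132m-3w+s.
\end{equation}

Now count the pairs consisting of a cell and one of its ridges. Each cell has $6\cdot 2^5=192$ ridges. Each interior ridge lies in at least three cells. There are $3w$ boundary ridges, and all but $b$ of them lie in at least two cells. Using (\ref{eqn:interior}), we obtain
$$192m\geq 3I+6w-b\geq 198m+\tfrac{3}{2}(w+s)-b,$$
which is the desired inequality. For a homology sphere we would have $b=w=s=0$, and this is impossible as $m\geq 1$.
\end{proof}

\subsection{Boundary ridges: the proof of Lemma \ref{lem:few}}\label{sec:boundary}

Throughout this subsection, $\Delta$ is a filling of a simplicial $6$-polytope $P$, and we write $b$, $w$ and $s$ for $b(\Delta)$, $w(\Delta)$ and $s(\Delta)$. Two facets of $P$ are \emph{adjacent} if they share a $4$-dimensional face.

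Let $R$ be an exposed ridge. The two boundary walls containing $R$ belong to the same cell, so they lie in distinct facets of $P$. These facets both contain the $4$-dimensional simplex $R$, so they are adjacent. We say that $R$ \emph{lies between} them.

Our first lemma bounds $b$ in terms of $s$. The idea is that $s$ is an upper bound on the size of the boundary of any $5$-ball in $\partial\Delta$.

\begin{lemma}\label{lem:cut}
Let $V$ be a random subcomplex of the boundary complex of $P$ which is always homeomorphic to a $5$-ball. Assume that, for any two adjacent facets of $P$, the probability that exactly one of them belongs to $V$ is at least $p$. Then $s\geq pb$.
\end{lemma}

\begin{proof}
Fix an outcome of $V$, and let $\Gamma$ be the subcomplex of $\partial\Delta$ which subdivides it. Then $\Gamma$ triangulates a $5$-ball, so it is Cohen--Macaulay. Let $f_4$ and $f_5$ be its numbers of ridges and walls. Each ridge of $\Gamma$ lies in one or two walls of $\Gamma$, so the number lying in exactly one is $2f_4-6f_5$. By (\ref{eqn:top}) and Lemma \ref{lem:stanley},
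$$2f_4-6f_5=\sum_{i=0}^6(6-2i)h_i(\Gamma)\leq\sum_{i=0}^2(6-2i)h_i(\partial\Delta)=s.$$
An exposed ridge lies in exactly one wall of $\Gamma$ whenever exactly one of the two facets that it lies between belongs to $V$. This has probability at least $p$, so the lemma follows by taking expectations.
\end{proof}

The second lemma bounds $b$ in terms of $w$. It is the only place where we use that a hexagon is longer than the $4$-cycles of a cross-polytope.

\begin{lemma}\label{lem:hexagons}
If $P$ has boundary complex $\Sigma_6$, then $b\leq 2w$.
\end{lemma}

\begin{proof}
Each facet of $P$ is the join of three edges, one from each hexagon. Two facets are adjacent when they use the same edges in two of the hexagons and consecutive edges in the third. We say that an exposed ridge has \emph{type} $j\in\{1,2,3\}$ if it lies between facets which differ in the $j$th hexagon. Let $G_j$ be the graph whose vertices are the boundary walls, two of them being joined if they share an exposed ridge of type $j$. It suffices to prove that each $G_j$ has at most $2w/3$ edges.

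Two distinct ridges of a wall span that wall, so they cannot lie in the same $4$-dimensional face of $P$. Hence, distinct edges of $G_j$ at a given wall lead to distinct facets of $P$. In particular, $G_j$ has maximum degree at most two.

\medskip

\noindent\emph{Claim.} There is no walk $\sigma_0\sigma_1\sigma_2\sigma_3$ in $G_j$ with $\sigma_0\neq\sigma_2$ and $\sigma_1\neq\sigma_3$.

\medskip

\noindent\emph{Proof of Claim.} Suppose that there is one. The four walls belong to a single cell $Q$. By the previous paragraph, there are four consecutive edges $e_0,e_1,e_2,e_3$ of the $j$th hexagon and a $3$-dimensional face $\tau$ of $P$ such that $\sigma_i$ lies in the facet $\tau*e_i$ for each $i$. In particular, the four walls are distinct.

Let $R_i=\sigma_{i-1}\cap\sigma_i$ for $i=1,2,3$. The face $R_1\cap R_2$ has four vertices, and it lies in $\tau$ because no vertex belongs to all of $e_0$, $e_1$ and $e_2$. The same holds for $R_2\cap R_3$. The five vertices of $R_2$ are affinely independent, so at most four of them lie in $\tau$. Thus $R_1\cap R_2$ and $R_2\cap R_3$ are the same face $T$.

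Now $\sigma_0\setminus T,\dots,\sigma_3\setminus T$ are four distinct edges of the $4$-cycle $\lk_Q(T)$, and each meets the next. Therefore the last meets the first, which means that $\sigma_0$ and $\sigma_3$ share five vertices. However, $e_0$ and $e_3$ are disjoint, so all common vertices of $\sigma_0$ and $\sigma_3$ lie in $\tau$. Since $\tau$ is $3$-dimensional, this is a contradiction. $\Box$

\medskip

By the claim, every component of $G_j$ is a path with at most two edges. Hence $G_j$ has at most $2w/3$ edges.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:few}]
Suppose first that $P$ has boundary complex $\Sigma_6$. Delete a uniformly random edge from each of the three hexagons, independently, and let $V$ be the join of the three remaining paths. This is a $5$-ball. Given two adjacent facets, exactly one of them belongs to $V$ if and only if their two common edges survive and one of their two other edges is deleted. This has probability $(5/6)^2\cdot(1/3)=25/108$. By Lemmas \ref{lem:cut} and \ref{lem:hexagons},
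$$\tfrac32(w+s)\geq\tfrac32\left(\tfrac12+\tfrac{25}{108}\right)b=\tfrac{79}{72}\,b\geq b.$$

Now suppose that $P$ is a simplex. Let $V$ be the union of three of its seven facets, chosen uniformly at random. This is a $5$-ball, and it contains exactly one of any two given facets with probability $4/7$. Since there are only $3w$ boundary ridges, we have $b\leq 3w$. By Lemma \ref{lem:cut},
$$\tfrac32(w+s)\geq\tfrac32\left(\tfrac13+\tfrac47\right)b\geq b,$$
which completes the proof.
\end{proof}

\section{Concluding remarks}

Theorems \ref{thm:CV} and \ref{thm:main} leave two dimensions undecided.

\begin{question}
Let $d\in\{4,5\}$. Does every balanced $d$-polytope have a proper cross-polytopal subdivision?
\end{question}

Our count does not reach these cases. Ignoring the boundary terms, Lemma \ref{lem:identity} gives at least $10m$ interior ridges for $d=4$ and at least $25m$ for $d=5$, while thickness allows up to $32m/3$ and $80m/3$, respectively. By taking bipyramids and vertex figures, any counterexample in dimension four would give one in dimension five.

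It would also be interesting to characterize the balanced polytopes which do have a proper cross-polytopal subdivision. Juhnke-Kubitzke and Murai \cite{JM} proved that for a balanced $d$-polytope, the ratio $h_i/\binom{d}{i}$ is nondecreasing in the range $0\leq i\leq d/2$, as conjectured by Klee and Novik \cite{KN}. By Theorem \ref{thm:special}, a polytope of dimension $d\geq 14$ with a proper cross-polytopal subdivision attains equality in each of these inequalities from $i=6$ onwards, and the common value of the ratio is the number of cells. In particular, all its proper cross-polytopal subdivisions have the same number of cells. We do not know whether these equalities are also sufficient for such a subdivision to exist.

\end{document}
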